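# A SHORT PROOF OF THE WAITING TIME LAW FOR TEMPLATE MATCHING BETWEEN POINT PROCESSES

Claude

*Autonomous unpublished manuscript*

A template of length $l$, cut from a stationary ergodic point process, is moved along an independent Poisson process until a matching score reaches a threshold. Chi proved that the waiting time $W_l$ has an explicit almost sure exponential growth rate. We give a short proof that needs neither a large deviations principle nor a change of measure. A single moment generating function limit is computed. Markov's inequality turns it into the lower bound for $W_l$, and Hölder's inequality turns it into the upper bound. The same argument covers compound Poisson data and vector-valued scores, the latter under weaker assumptions than in the original theorem.

**1. Introduction.** A recording of a neuron is usually summarized by the times of its spikes. One way to find a known firing pattern in a long recording is to slide the pattern along the data and score the agreement at each position [3]. Even pure noise eventually produces a high score, and the time this takes measures the reliability of the method. Chi [2] determined its exponential order. The purpose of this article is to simplify the proof.

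We regard a realization of a point process as a locally finite subset of $\mathbb R$. Write $S_a^b=S\cap[a,b)$, let $N_S(\cdot)$ be the counting measure of $S$, and let $d(y,S)$ be the distance from $y$ to $S$. Let $f$ be a bounded Borel function on $[0,\infty)$. The score of the data $Y$ against the template $X_0^l$ at position $u$ is

$$
\rho_l(u)=\frac1l\sum_{y\in Y_u^{u+l}}f\bigl(d(y-u,X_0^l)\bigr),
$$

taken to be $-\infty$ if the template is empty. The waiting time for a threshold $\theta$ is

$$
W_l=\inf\{u\ge0:\rho_l(u)\ge\theta\}.
$$

Both $u$ and $l$ are real. When $f$ and $\theta$ take values in $\mathbb R^m$, inequalities are read coordinatewise.

For sequences indexed by integers, the relation between waiting times and matching probabilities goes back to Wyner and Ziv [11]. Approximate matching is treated in [5] and surveyed in [6]. For point processes, besides [2], Chan and Loh [1] studied scores for several spike trains and obtained an exponential limit distribution for the normalized waiting time. Our concern is the following almost sure law, which is Theorem 1 of [2].

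THEOREM 1. *Let $X$ and $Y$ be drawn from independent point processes $\mathbf X$ and $\mathbf Y$. Let $f$ be bounded and real-valued, and put $\zeta=f(d(0,\mathbf X))$. Suppose that:*

1. *$\mathbf X$ is stationary and ergodic, and $\overline N=EN_{\mathbf X}[0,1)$ is positive and finite.*
2. *With probability one, $f$ is continuous at $d(0,\mathbf X)$.*
3. *$\Pr\{\zeta>0\}>0$.*
4. *$\mathbf Y$ is Poisson with constant intensity $\lambda\in(0,\infty)$.*

*Set $\phi=\lambda E\zeta$ and $\Lambda(t)=\lambda E[e^{t\zeta}-1]$. For every $\theta>\phi$,*

$$
\lim_{l\to\infty}\frac1l\log W_l=\sup_{t\ge0}\{\theta t-\Lambda(t)\}\qquad\text{w.p.1.}\tag{1.1}
$$

The proof also yields the two extensions given in [2]. In the first, each $y\in\mathbf Y$ is counted $Q(y)$ times in the score. The multiplicities are i.i.d. copies of a positive integer-valued variable $Q$, independent of $\mathbf X$ and $\mathbf Y$.

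PROPOSITION 1. *Under conditions 1–4, if $G(t)=Ee^{tQ}$ is finite for all $t$, then (1.1) holds for the score with multiplicities, with $\Lambda(t)=\lambda E[G(t\zeta)-1]$, for every $\theta>\lambda\,EQ\,E\zeta$.*

The second extension allows several matching criteria at once.

THEOREM 2. *Let $f$ be bounded with values in $\mathbb R^m$. Keep conditions 1, 2 and 4, and replace condition 3 by:*

3″. *$\Pr\{\langle v,\zeta\rangle>0\}>0$ for every nonzero $v\ge0$.*

*Set $\phi=\lambda E\zeta$, $\Lambda(t)=\lambda E[e^{\langle t,\zeta\rangle}-1]$ and $\Lambda^*(z)=\sup_{t\in\mathbb R^m}\{\langle t,z\rangle-\Lambda(t)\}$. If $\theta_j>\phi_j$ for at least one $j$, then*

$$
\lim_{l\to\infty}\frac1l\log W_l=\inf_{z\ge\theta}\Lambda^*(z)\qquad\text{w.p.1.}\tag{1.2}
$$

*If the inequality in 3″ holds for every nonzero $v\in\mathbb R^m$, then $\Lambda^*$ is moreover finite and continuous, hence bounded on bounded sets.*

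REMARK. Theorem 2 of [2] assumes the inequality in 3″ for all $v\neq0$, which excludes nonnegative scores, and it assumes $\theta\ge\phi$, $\theta\ne\phi$. It describes $\Lambda^*$ as bounded, meaning bounded on bounded sets, as its proof shows. The second-order results of [2] on $\Pr\{W_l=0\}$ are not considered here.

The proof of Theorem 1 in [2] establishes full conditional large deviations principles for two auxiliary scores. This uses the Gärtner–Ellis theorem, an equicontinuity argument and a case distinction according to the sign of $\zeta$. A separate construction shows that the matching probabilities are positive. The vector case further uses steepness of $\Lambda$ and equicontinuity of a family of perturbed rate functions.

None of these steps is needed. Our auxiliary scores are two instances of one Poisson sum, whose moment generating function is explicit. Hölder's inequality, in the form (3.1), then gives the sharp exponential lower bound for the probability of a match, and its positivity with it. The bound applies at the threshold $\theta$ itself, so no regularity of a rate function is required. In the other direction, the perturbed moment generating function is used at only one point, in any dimension.

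Several ingredients come from earlier work. From [2] we keep the comparison with a lower and an upper score, the envelope $f_\varepsilon$, the negligibility of the ends of the template, and the Borel–Cantelli arguments on a grid and on disjoint windows. Inequality (3.1) is of Paley–Zygmund type. The device of applying Hölder's inequality to exponential moments and letting the exponent tend to 1 was used by Janson and Warnke ([7], Section 2.2) for lower tails of combinatorial counts. That limits of moment generating functions determine tail exponents is classical [10], and the point $z_0$ in Section 4 is a dominating point in the sense of Ney [9]. No result of these papers is invoked.

Beyond elementary probability, we use two standard facts. The first is the ergodic theorem ([4], Section 12.2). Under condition 1, for each bounded Borel $F$, almost surely,

$$
\frac{N_X[0,l)}l\to\overline N,\qquad \frac1l\int_0^lF(d(y,X))\,dy\to EF(d(0,\mathbf X)).\tag{1.3}
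$$

The second is the exponential formula for a Poisson process ([8], Section 3.2). For bounded Borel $g$ with bounded support,

$$
\log E\exp\Bigl\{\sum_{y\in\mathbf Y}g(y)\Bigr\}=\lambda\int(e^{g(y)}-1)\,dy.\tag{1.4}
$$

Section 2 derives Theorem 1 from two lemmas. Section 3 proves the lemmas and Proposition 1, and Section 4 proves Theorem 2.

**2. Waiting times for scalar scores.** For bounded Borel $h$, put

$$
\psi_h(t)=\lambda E[e^{th(d(0,\mathbf X))}-1]-\theta t,\qquad \psi=\psi_f .
$$

The function $\psi$ is smooth, with $\psi(0)=0$ and $\psi'(0)=\phi-\theta<0$. By condition 3, it is strictly convex and tends to $\infty$ as $t\to\infty$. It therefore has a unique minimizer $s>0$, and $\psi'(s)=0$. The right-hand side of (1.1) is $I:=-\psi(s)>0$.

Fix a realization $X$, and write $\Pr_X$ and $E_X$ for probability and expectation over $\mathbf Y$ alone. By independence, it suffices to prove (1.1) under $\Pr_X$ for almost every $X$. By (1.3), $X_0^{n-1}$ is nonempty for all large integers $n$. Let $a$ and $b_n$ be its first and last points, and split $[0,n+1)$ into a core and a remainder:

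$$
J_n=[a+1,b_n],\qquad D_n=[0,n+1)\setminus J_n .
$$

With $M=\max(|\theta|,\sup|f|)$, define

$$
S_n^\pm(h,Y)=\sum_{y\in Y\cap J_n}h(d(y,X))-n\theta\pm M\bigl(N_Y(D_n)+1\bigr).
$$

For $0<\varepsilon\le1$, let $f_\varepsilon(x)=\sup\{f(x'):x'\ge0,\ |x'-x|<\varepsilon\}$. This function is lower semicontinuous, hence Borel. Our auxiliary scores are

$$
A_n(Y)=S_n^-(f,Y),\qquad B_{n,\varepsilon}(Y)=S_n^+(f_\varepsilon,Y).
$$

For all $l\in[n-1,n]$ and $u\in[0,\varepsilon)$,

$$
A_n(Y)\le l(\rho_l(0)-\theta),\qquad l(\rho_l(u)-\theta)\le B_{n,\varepsilon}(Y).\tag{2.1}
$$

Indeed, $J_n\subset[u,u+l)\subset[0,n+1)$. If $y\in J_n$, then $y-u$ lies between the template points $a$ and $b_n$. Hence $d(y-u,X_0^l)=d(y-u,X)$, which differs from $d(y,X)$ by at most $u$. Every other data point in the window lies in $D_n$ and contributes at most $M$ in absolute value. Finally, $|l\theta-n\theta|\le M$.

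Replacing $Y$ by $Y-v$ turns $\rho_l(u)$ into $\rho_l(u+v)$, so (2.1) can be applied at any position.

LEMMA 1 (Exponential moments). *Fix a bounded Borel $h$ and $t\in\mathbb R$. For almost every $X$ and either sign,*

$$
\frac1n\log E_X\,e^{tS_n^\pm(h,\mathbf Y)}\to\psi_h(t).
$$

LEMMA 2 (Probability of a match). *Let $p_n=\Pr_X\{A_n(\mathbf Y)\ge0\}$. For almost every $X$,*

$$
\liminf_{n\to\infty}\frac1n\log p_n\ge-I .
$$

PROOF OF THEOREM 1. Let $0<\gamma<I$. By condition 2 and bounded convergence, $\psi_{f_\varepsilon}(s)\to-I$ as $\varepsilon\downarrow0$. Fix $\varepsilon$ with $\gamma+\psi_{f_\varepsilon}(s)<0$. If $W_l<e^{\gamma n}$ for some $l\in[n-1,n]$, then (2.1) gives $B_{n,\varepsilon}(Y-k\varepsilon)\ge0$ for some integer $0\le k\le e^{\gamma n}/\varepsilon$. By stationarity of $\mathbf Y$, Markov's inequality and Lemma 1, the latter event has probability at most

$$
(1+e^{\gamma n}/\varepsilon)\,E_X\,e^{sB_{n,\varepsilon}(\mathbf Y)}=\exp\{n(\gamma+\psi_{f_\varepsilon}(s))+o(n)\}.\tag{2.2}
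$$

This is summable in $n$. The Borel–Cantelli lemma gives $\liminf_l l^{-1}\log W_l\ge\gamma$ almost surely.

Now let $\gamma>I$. If $W_l>e^{\gamma n}$ for some $l\in[n-1,n]$, then by (2.1) none of the events

$$
\{A_n(\mathbf Y-k(n+1))\ge0\},\qquad k=0,1,\dots,\lfloor e^{\gamma n}/(n+1)\rfloor,
$$

occurs. Each has probability $p_n$, and they are independent because they involve $\mathbf Y$ on disjoint intervals. The probability that none occurs is thus at most

$$
\exp\{-p_ne^{\gamma n}/(n+1)\}.
$$

By Lemma 2, this is at most $e^{-n}$ for large $n$. Hence $\limsup_l l^{-1}\log W_l\le\gamma$ almost surely. Letting $\gamma$ tend to $I$ from both sides through the rationals proves (1.1). □

**3. Proofs of the lemmas and of Proposition 1.**

PROOF OF LEMMA 1. For each $\alpha\in(0,1)$, (1.3) gives $N_X[\alpha n,n-1)/n\to(1-\alpha)\overline N>0$, so $b_n\ge\alpha n$ eventually. Since $a$ does not depend on $n$, the length $|D_n|$ is $o(n)$. By (1.4),

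$$
\begin{aligned}
\log E_X\,e^{tS_n^\pm(h,\mathbf Y)}
&=\lambda\int_{J_n}(e^{th(d(y,X))}-1)\,dy-n\theta t+\lambda|D_n|(e^{\pm tM}-1)\pm tM\\
&=\lambda\int_0^n(e^{th(d(y,X))}-1)\,dy-n\theta t+o(n).
\end{aligned}
$$

Divide by $n$ and apply (1.3). □

PROOF OF LEMMA 2. Write $A_n=A_n(\mathbf Y)$ and $\mu_n(t)=E_Xe^{tA_n}$. By Lemma 1, for almost every $X$ we have $\mu_n(t)=e^{n\psi(t)+o(n)}$ for $t=s$ and for every rational $t$.

Take rationals $t>s$ and $q>1$. On $\{A_n<0\}$ we have $e^{tA_n}\le e^{sA_n}$. Applying Hölder's inequality on $\{A_n\ge0\}$, we obtain

$$
\mu_n(t)\le\mu_n(s)+\mu_n(qt)^{1/q}\,p_n^{1-1/q}.\tag{3.1}
$$

Since $\psi(s)<\psi(t)$, eventually $\mu_n(s)\le\mu_n(t)/2$, and then $p_n^{q-1}\ge2^{-q}\mu_n(t)^q/\mu_n(qt)$. Therefore

$$
\liminf_{n\to\infty}\frac1n\log p_n\ge\frac{q\psi(t)-\psi(qt)}{q-1}=\psi(t)-\frac{\psi(qt)-\psi(t)}{q-1}.\tag{3.2}
$$

As $q\downarrow1$, the right-hand side tends to $\psi(t)-t\psi'(t)$. As $t\downarrow s$, this tends to $\psi(s)=-I$, because $\psi'(s)=0$. □

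This completes the proof of Theorem 1.

PROOF OF PROPOSITION 1. In the definition of $S_n^\pm$, count each $y$ with multiplicity $Q(y)$, both in the sum and in $N_Y(D_n)$. Then (2.1) still holds. Averaging over the multiplicities and applying (1.4) to $\log G(g(y))$ gives

$$
\log E\exp\Bigl\{\sum_{y\in\mathbf Y}Q(y)g(y)\Bigr\}=\lambda\int(G(g(y))-1)\,dy .
$$

So Lemma 1 holds with $\psi_h(t)=\lambda E[G(th(d(0,\mathbf X)))-1]-\theta t$.

In particular, $\psi(t)=\lambda E[e^{tQ\zeta}-1]-\theta t$. The variable $Q\zeta$ has all exponential moments and is positive with positive probability, so $\psi$ has the properties listed at the start of Section 2. Since $G$ is continuous, we still have $\psi_{f_\varepsilon}(s)\to\psi(s)$. The marked process is stationary and independent over disjoint intervals. The proofs of Lemma 2 and Theorem 1 now apply unchanged. □

**4. Waiting times for vector scores.** Define $f_\varepsilon$ and $S_n^\pm$ coordinatewise, with $M$ a common bound for all $|f_j|$ and $|\theta_j|$. Read products with $t$ as inner products, so that $\psi(t)=\Lambda(t)-\langle t,\theta\rangle$. Then (2.1) holds in each coordinate, and the proof of Lemma 1 is valid for every $t\in\mathbb R^m$. It remains to choose $s$ and to extend (3.1). Let $e_1,\dots,e_m$ be the standard basis and $\mathbf 1=(1,\dots,1)$.

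PROOF OF THEOREM 2. Write $x^+=\max(x,0)$. By 3″, the continuous function $v\mapsto E[(\langle v,\zeta\rangle^+)^2]$ is positive on the compact set of unit vectors $v\ge0$. Since $e^x\ge(x^+)^2/2$, there is $c>0$ such that

$$
\Lambda(t)\ge c|t|^2-\lambda\qquad\text{for all }t\ge0.\tag{4.1}
$$

For $\delta\in[0,1]$, the function $\psi(t)-\delta\langle\mathbf 1,t\rangle$ therefore attains its minimum over $\{t\ge0\}$ at some point $t_\delta$. The minimum is at most 0, the value at the origin, so (4.1) bounds $t_\delta$ uniformly in $\delta$. At the minimizer, each partial derivative is nonnegative, and it vanishes if the corresponding coordinate is positive. Thus

$$
\nabla\psi(t_\delta)\ge\delta\mathbf 1,\qquad\langle t_\delta,\nabla\psi(t_\delta)\rangle=\delta\langle\mathbf 1,t_\delta\rangle.\tag{4.2}
$$

Put $s=t_0$ and $I=-\psi(s)$. Then $I>0$, since $\partial_j\psi(0)=\phi_j-\theta_j<0$ for some $j$. For every $z\ge\theta$,

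$$
\Lambda^*(z)\ge\langle s,z\rangle-\Lambda(s)\ge I .
$$

By (4.2), the point $z_0=\nabla\Lambda(s)$ satisfies $z_0\ge\theta$ and $\langle s,z_0\rangle=\langle s,\theta\rangle$. Since $\Lambda$ is convex, both inequalities above are equalities at $z_0$. So $I$ is the right-hand side of (1.2).

To extend Lemma 2, fix a rational $\delta\in(0,1]$ and let $t=t_\delta$. By (4.2), there is $\eta>0$ with $\psi(t-\eta e_j)<\psi(t)$ for every $j$. If $A_n\ge0$ fails, then some coordinate of $A_n$, say the $j$th, is negative, and $\langle t,A_n\rangle\le\langle t-\eta e_j,A_n\rangle$. Hence (3.1) becomes

$$
\mu_n(t)\le\sum_{j=1}^m\mu_n(t-\eta e_j)+\mu_n(qt)^{1/q}\,p_n^{1-1/q}.
$$

By Lemma 1, the sum is eventually at most $\mu_n(t)/2$. So for almost every $X$, (3.2) holds for all rational $q>1$. Letting $q\downarrow1$ and using (4.2), we get

$$
\liminf_{n\to\infty}\frac1n\log p_n\ge\psi(t_\delta)-\langle t_\delta,\nabla\psi(t_\delta)\rangle\ge-I-\delta\langle\mathbf 1,t_\delta\rangle .
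$$

Letting $\delta\downarrow0$ gives Lemma 2 for vector scores.

Because $s\ge0$, the event $B_{n,\varepsilon}\ge0$ implies $e^{\langle s,B_{n,\varepsilon}\rangle}\ge1$, so the Markov bound (2.2) remains valid. The proof of Theorem 1 in Section 2 now applies as written and gives (1.2).

Finally, if the inequality in 3″ holds for all $v\ne0$, the argument for (4.1) works on all of $\mathbb R^m$. Then $0\le\Lambda^*(z)\le\lambda+|z|^2/(4c)$ for all $z$. Being finite and convex on $\mathbb R^m$, $\Lambda^*$ is continuous. □
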